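\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Inf}{\mathit{Inf}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\PG}{P_{\mathrm{G}}}
\newcommand{\PB}{P_{\mathrm{B}}}

\begin{document}

\title{A Short Proof of the Tight Lower Bound\\ for Streett Complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Streett automata are the automata on infinite words that express strong fairness directly, and they are expensive to complement. For $n$ states and $k$ Streett pairs, Cai and Zhang proved the tight lower bound $2^{\Omega(n\lg n+nk\lg k)}$ for $k=O(n)$ and $2^{\Omega(n^{2}\lg n)}$ for $k=\omega(n)$. We give a short, self-contained proof of their theorem. Each of our hard words lists the decreasing pairs of a linear order on a grid. Repeating one list gives a rejected word. Two different lists contain some pair in opposite directions, and this $2$-cycle is an accepting run on any word that alternates between them.
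\end{abstract}

\section{Introduction}
\label{sec:introduction}

To complement an automaton is to build a second automaton for the words that the first one rejects. On infinite words, this operation underlies the decision procedure for monadic second order logic and the containment checks used in verification. For Streett automata, whose acceptance condition is a list of strong fairness requirements, the number of states it needs is known up to a constant factor in the exponent. This paper simplifies the proof of the lower bound.

\paragraph{Related Work.}
Michel~\cite{Mic88} proved a factorial lower bound for B\"{u}chi complementation, and L\"{o}ding~\cite{Lod99} extended it to complements with Streett acceptance. For Streett automata with $n$ states and $k$ pairs, Yan~\cite{Yan08} obtained the lower bound $2^{\Omega(n\lg nk)}$, while the constructions of~\cite{Kla91,Saf92,KV05} use $2^{O(nk\lg nk)}$ states. Cai and Zhang closed this gap with a lower bound~\cite{CZ11a} and a matching construction~\cite{CZ11b}: the complexity is $2^{\Theta(n\lg n+nk\lg k)}$ for $k=O(n)$ and $2^{\Theta(n^{2}\lg n)}$ for $k=\omega(n)$. Tian, Wang and Duan~\cite{TWD20} later used language games to study lower bounds when the output must be deterministic. For complementation, the simplest earlier proof we know is the original one in~\cite{CZ11a}.

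\paragraph{Fooling Set.}
Michel's scheme~\cite{Mic88,Lod99} asks for many finite words such that the automaton rejects the infinite repetition of any one of them, but accepts every infinite alternation of two. A complementary automaton then needs a separate state for each word. We use this scheme as Cai and Zhang do, and Lemma~\ref{lem:separation} is its standard proof. The simplification lies in the automaton and the words.

\paragraph{Full Automaton and Ranking.}
Cai and Zhang use a full automaton~\cite{SS78,Yan08}, in which every relation on states is a letter. Their fooling set is indexed by rankings with two components: an ordering of $n$ main states, and an ordering of the $k$ indices for each main state. The word for a ranking is specified by four conditions on its run graph, one of which prescribes exactly $k$ paths along each of $n$ tracks. An existence theorem then realizes this specification, using a separate construction for each component and a bypass track. The proof that alternations are accepted also treats the two components separately.

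We keep their three groups of states $Q$, $\PG$, $\PB$, their singleton Streett pairs, and their count $n!\,(k!)^{n}$. Letters that fix all main states and add one further edge also occur in their construction, and similar letters occur in Yan's.

\paragraph{Linear Orders.}
A comparison between indices $i$ and $j$ can be encoded by raising request $i$ and granting request $j$. Comparisons that agree with a linear order leave the largest request unanswered, whereas a cycle of comparisons answers all its requests. Casares, Pilipczuk, Pilipczuk, Souza and Thejaswini~\cite{CPPST24} use this encoding in a simple conditional lower bound on the time needed to solve Rabin games. The contrast between an order and a cycle is also the basis of Michel's example.

\paragraph{Our Results.}
We prove the theorem of Cai and Zhang for the whole range of $k$ and for the same class of outputs, the union-closed automata. Two changes make the proof short. First, we treat a ranking as a single linear order on state--index pairs, and encode any comparison of two such pairs by a block of three letters. Any two rankings then conflict in the same way, by reversing one comparison. Second, a run may skip any block, and one additional Streett pair stops it from skipping forever. Blocks therefore do not interfere with each other, and a hard word is just a list of blocks. No existence theorem, bypass track or path count is needed.

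\paragraph{Paper Organization.}
Section~\ref{sec:preliminaries} fixes terminology, Section~\ref{sec:lower-bound} contains the entire proof, and Section~\ref{sec:conclusion} makes two closing remarks.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Basic Notations.}
We write $[1..k]$ for $\{1,\ldots,k\}$ and $\lg$ for the binary logarithm. For a nonempty finite word $w$, its length is $|w|$, the set of its positive powers is $w^{+}$, and its infinite repetition is $w^{\omega}$.

\paragraph{Automata and Runs.}
An automaton $\calA=\langle\Sigma,S,Q,\Delta,\calF\rangle$ has a finite alphabet $\Sigma$, a finite state set $S$, initial states $Q\subseteq S$, transitions $\Delta\subseteq S\times\Sigma\times S$ and an acceptance condition $\calF$. A \emph{run} over $\sigma_{0}\sigma_{1}\cdots$ is a sequence $\varrho=s_{0}s_{1}\cdots$ with $s_{0}\in Q$ and $(s_{t},\sigma_{t},s_{t+1})\in\Delta$ for all $t$. The states occurring infinitely often in $\varrho$ form the set $\Inf(\varrho)$. The language $\scrL(\calA)$ consists of the words that have an accepting run, that is, a run satisfying $\calF$. An automaton $\calC$ \emph{complements} $\calA$ if $\scrL(\calC)=\Sigma^{\omega}\setminus\scrL(\calA)$.

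\paragraph{Acceptance Conditions and Automata Types.}
A \emph{Streett} condition is a list of pairs $\langle G,B\rangle$ of sets of states. A run satisfies it if, for every pair in the list,
\[
\Inf(\varrho)\cap G\neq\emptyset \quad\Longrightarrow\quad \Inf(\varrho)\cap B\neq\emptyset .
\]
A \emph{Rabin} condition is the negation of a Streett condition. As in~\cite{CZ11a}, an automaton is \emph{union-closed} if a run $\varrho''$ is accepting whenever $\Inf(\varrho'')=\Inf(\varrho)\cup\Inf(\varrho')$ for some accepting runs $\varrho$ and $\varrho'$. Streett automata have this property, and so do their special cases, B\"{u}chi and generalized B\"{u}chi automata.

\section{Lower Bound}
\label{sec:lower-bound}

We define an automaton $\calS$ and $n!\,(k!)^{n}$ words, show that the words form a fooling set, and apply Michel's scheme. Until Theorem~\ref{thm:lower-bound}, the integers $n\ge2$ and $k\ge1$ are parameters of the construction, and $I=[1..k]$.

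\begin{definition}[Streett Automaton $\calS$]
\label{def:automaton}
Let $Q$ be a set of $n$ states, and let $\PG=\{g_{1},\ldots,g_{k}\}$ and $\PB=\{b_{1},\ldots,b_{k}\}$ consist of $2k$ further states. The automaton $\calS$ has state set $Q\cup\PG\cup\PB$ and initial states $Q$.
\begin{enumerate}
\item The alphabet is $\Sigma=(Q\times\PG)\cup(\PG\times\PB)\cup(\PB\times Q)$.
\item The transitions on a letter $(s,s')$ are $s\to s'$ and the loops $q\to q$ for all $q\in Q$.
\item The Streett pairs are $\langle\{g_{i}\},\{b_{i}\}\rangle$ for $i\in I$, and $\langle Q,\PG\cup\PB\rangle$.
\end{enumerate}
\end{definition}

Call the elements of $Q\times I$ \emph{cells} and the sets $\{q\}\times I$ \emph{rows}. For cells $u=(p,i)$ and $v=(q,j)$, the \emph{block} $\beta(u,v)$ is the three-letter word
\[
\beta(u,v)=(p,g_{i})\,(g_{i},b_{j})\,(b_{j},q).
\]
A run that enters this block in a state of $Q$ can \emph{skip} it by staying in that state. If the state is $p$, it can instead \emph{take} the block by moving
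\[
p\to g_{i}\to b_{j}\to q .
\]
There is no other option, since only the first letter allows a run to leave $Q$, and the next two moves are then forced. In particular, a run over a sequence of blocks is in $Q$ at every block boundary.

\begin{definition}[Row Order]
\label{def:order}
A \emph{row order} is a linear order $\succ$ on the cells in which every row is an interval. Its word $w_{\succ}$ is the concatenation, in any fixed sequence, of all blocks $\beta(u,v)$ with $u\succ v$.
\end{definition}

To choose a row order is to order the rows and then order the cells within each row. Hence there are $n!\,(k!)^{n}$ row orders.

\begin{example}[Row Order]
\label{ex:order}
Let $Q=\{p,q\}$ and $k=2$. The word of the row order $(p,1)\succ(p,2)\succ(q,2)\succ(q,1)$ has six blocks. One of them is $\beta((q,2),(q,1))$, which offers the path $q\to g_{2}\to b_{1}\to q$. Repeating only this path violates the pair $\langle\{g_{2}\},\{b_{2}\}\rangle$. If the last two cells are exchanged, the new word offers $q\to g_{1}\to b_{2}\to q$ instead. Alternating between the two paths satisfies every pair.
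\end{example}

\begin{lemma}
\label{lem:reject}
For every row order $\succ$, the word $(w_{\succ})^{\omega}$ is not in $\scrL(\calS)$.
\end{lemma}

\begin{proof}
Suppose that a run over this word is accepting. Because of the pair $\langle Q,\PG\cup\PB\rangle$, it takes infinitely many blocks. The rows are intervals, so $\succ$ orders the rows, and hence orders $Q$. Taking a block of $w_{\succ}$ never leads to a higher state of $Q$. Thus, from some point on, the run is in the same state $q$ at all block boundaries, and takes only blocks of the form $\beta((q,i),(q,j))$.

Among the blocks taken infinitely often, choose one whose first cell $(q,i)$ is largest. Then $g_{i}$ is visited infinitely often, and so $b_{i}$ must be too. Hence some block $\beta((q,l),(q,i))$ is taken infinitely often. This block belongs to $w_{\succ}$, so $(q,l)\succ(q,i)$, contrary to the choice of $(q,i)$.
\end{proof}

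\begin{lemma}
\label{lem:accept}
For any two different row orders $\succ$ and $\succ'$, we have $\bigl((w_{\succ})^{+}(w_{\succ'})^{+}\bigr)^{\omega}\subseteq\scrL(\calS)$.
\end{lemma}

\begin{proof}
There are cells $u=(p,i)$ and $v=(q,j)$ with $u\succ v$ and $v\succ' u$. Any word in the given set therefore contains both $\beta(u,v)$ and $\beta(v,u)$ infinitely often. Start in $p$, take the next $\beta(u,v)$, then the next $\beta(v,u)$, and continue alternately, skipping all other blocks. Apart from skipping, this run repeats the cycle
\[
p\to g_{i}\to b_{j}\to q\to g_{j}\to b_{i}\to p .
\]
The set $\{p,q,g_{i},b_{i},g_{j},b_{j}\}$ of states that it visits infinitely often satisfies every pair.
\end{proof}

The two lemmas say that the words $w_{\succ}$ form a fooling set. What remains is Michel's argument~\cite{Mic88,Lod99} and a choice of parameters.

\begin{lemma}
\label{lem:separation}
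Every union-closed automaton $\calC$ that complements $\calS$ has at least $n!\,(k!)^{n}$ states.
\end{lemma}

\begin{proof}
Let $w$ be the word of a row order. By Lemma~\ref{lem:reject}, $\calC$ has an accepting run $\varrho$ over $w^{\omega}$. Some state $c$ occurs in $\varrho$ at infinitely many positions divisible by $|w|$. Choose one such position after which $\varrho$ stays in $\Inf(\varrho)$, and a later one such that all of $\Inf(\varrho)$ is visited between the two. We obtain $a\ge0$ and $m\ge1$ such that $w^{a}$ leads from an initial state to $c$, and $w^{m}$ labels a loop at $c$ whose set of states is exactly $\Inf(\varrho)$.

Suppose that a different row order, with corresponding $w'$, $\varrho'$ and $m'$, yields the same state $c$. Reaching $c$ and then alternating between the two loops gives a run of $\calC$ over $w^{a}\bigl(w^{m}(w')^{m'}\bigr)^{\omega}$. The states it visits infinitely often are those of $\Inf(\varrho)\cup\Inf(\varrho')$, so it is accepting. But $\calS$ also accepts this word, by Lemma~\ref{lem:accept}, a contradiction. Thus different row orders yield different states.
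\end{proof}

\begin{theorem}[Cai and Zhang~\cite{CZ11a}]
\label{thm:lower-bound}
Let $n\ge6$, $k\ge1$ and $\mu=\min(n,k)$. There is a Streett automaton with $n$ states and $k$ pairs such that every union-closed automaton complementing it has
\[
2^{\Omega(n\lg n+n\mu\lg\mu)}
\]
states, where the implied constant is absolute. In particular, Streett complementation requires $2^{\Omega(n\lg n+nk\lg k)}$ states for $k=O(n)$ and $2^{\Omega(n^{2}\lg n)}$ states for $k=\omega(n)$.
\end{theorem}

\begin{proof}
Build $\calS$ with the parameters $k_{0}=\lceil\mu/4\rceil$ and $n_{0}=n-2k_{0}$. We have $n_{0}\ge(n-3)/2\ge n/4$, so $n_{0}\ge2$. The automaton has $n$ states and $k_{0}+1$ pairs. If $k\ge2$, then $k_{0}+1\le k$, and we pad the list to length $k$ with vacuous pairs of the form $\langle\emptyset,B\rangle$. If $k=1$, then $k_{0}=1$ and $b_{1}$ is the only successor of $g_{1}$, so we can delete the pair $\langle\{g_{1}\},\{b_{1}\}\rangle$. Neither change affects the language.

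By Lemma~\ref{lem:separation}, the logarithm of the number of states of a union-closed complement is at least $\lg(n_{0}!)+n_{0}\lg(k_{0}!)$. The first term is $\Omega(n\lg n)$. If $\mu\ge5$, then $k_{0}\ge2$ and the second term is $\Omega(n\mu\lg\mu)$. If $\mu\le4$, then $n\mu\lg\mu\le8n$ is absorbed by the first term. Finally, $\mu=\Theta(k)$ when $k=O(n)$, and $\mu=n$ for large $n$ when $k=\omega(n)$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

As noted in~\cite{CZ11a}, the bound also applies to determinization into Rabin automata. Negating the acceptance condition of a complete deterministic Rabin automaton for $\scrL(\calS)$ gives a Streett automaton that complements $\calS$, to which Lemma~\ref{lem:separation} applies.

Lemma~\ref{lem:accept} holds for arbitrary linear orders on the cells. The interval condition is needed only in Lemma~\ref{lem:reject}, because all rows share the states $g_{i}$ and $b_{i}$. For instance, the order $(p,1)\succ(q,1)\succ(q,2)\succ(p,2)$ splits a row, and its word admits the accepting cycle $p\to g_{1}\to b_{1}\to q\to g_{2}\to b_{2}\to p$. When the rows are intervals, a run eventually stays in one row, and the sharing does no harm. This is why $n+2k$ states can test $n$ independent permutations of $k$ indices.

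\end{document}
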